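\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{hyp}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cc}{\mathcal C}
\newcommand{\VT}{\mathcal V_T}
\newcommand{\scale}{\overline\sigma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Off-the-grid prediction for translated features\\ with a single certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}

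\begin{document}
\maketitle

\begin{abstract}
A sparse linear combination of translated features is observed in Gaussian noise. It is estimated by $\ell_1$-penalized least squares over both the coefficients and the locations. Butucea, Delmas, Dutfoy and Hardy bounded the prediction error of this estimator, and the error on the $\ell_1$-norm of the coefficients, with constants free of the scale of the features.

We give a short and self-contained proof of their theorem under the same assumptions. The rescaled noise is placed inside the interpolating certificate. One inequality then yields both bounds, with no analysis of where the estimated features lie. The constants are explicit, and those in the two error bounds are universal.
\end{abstract}

\noindent\textbf{MSC2020:} Primary 62G05; secondary 62G08.\\
\textbf{Keywords:} certificate, non-linear regression, off-the-grid methods, prediction error, spikes deconvolution.

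\section{Introduction}

Spectra and images of point sources often consist of a few copies of one known peak, with unknown heights and positions. Off-the-grid methods fit such signals without discretizing the positions. When the peaks are well separated, these methods predict almost as well as if the positions were known. The main theorem of Butucea, Delmas, Dutfoy and Hardy \cite[Theorem~3.5]{BDDH} makes this precise for peaks whose width may vary with the quality of the observations. Our purpose is to give an elementary proof of that theorem.

\subsection{Model}

We keep the setting of \cite{BDDH}. Fix $T\in\N$ and a measure $\lambda_T$, and write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the scalar product and the norm of $L^2(\lambda_T)$. The parameter space $\Theta$ is $\R$ or the torus $\R/\Z$, with its usual distance $|\theta-\theta'|$. Given a shape $h$ and a scale $\sigma_T>0$, the features and their normalized versions are:
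\[
\varphi_T(\theta)=h(\theta-\cdot,\sigma_T)
\quad\text{and}\quad
\phi_T(\theta)=\varphi_T(\theta)/\norm{\varphi_T(\theta)}.
\]
For vectors $\beta$ and $\vartheta=(\theta_k)_k$ of equal length, set $\beta\Phi_T(\vartheta)=\sum_k\beta_k\phi_T(\theta_k)$. The observation is:
\begin{equation}\label{eq:model}
y=\beta^\star\Phi_T(\vartheta^\star)+w_T\quad\text{in }L^2(\lambda_T).
\end{equation}
Here $\beta^\star\in\R^s$ has non-zero entries. The entries of $\vartheta^\star$ are distinct and form a subset $\cq^\star$ of a compact interval $\Theta_T\subset\Theta$ of length $|\Theta_T|$. On the torus, an interval is either the whole torus or an arc containing a shortest path between any two of its points; see Remark~\ref{rem:torus}.

\begin{hyp}[Noise]\label{hyp:noise}
The noise $w_T$ is a random element of $L^2(\lambda_T)$. For some $\scale>0$ and $\Delta_T>0$, each variable $\ip{f}{w_T}$ with $f\in L^2(\lambda_T)$ is centered Gaussian with variance at most $\scale^2\Delta_T\norm{f}^2$.
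\end{hyp}

Given $K\ge s$ and $\kappa>0$, the estimator is any solution of:
\begin{equation}\label{eq:lasso}
(\hat\beta,\hat\vartheta)\in\operatorname*{argmin}_{\beta\in\R^K,\ \vartheta\in\Theta_T^K}\ \frac12\norm{y-\beta\Phi_T(\vartheta)}^2+\kappa\norm{\beta}_{\ell_1}.
\end{equation}

\subsection{Previous work}

Problem \eqref{eq:lasso} is the BLasso \cite{DG} restricted to measures with at most $K$ atoms. Near minimax prediction bounds were obtained for complex exponentials in \cite{TBR,BDS} and for general dictionaries in \cite{BDDH22}; see also \cite{BDDHsim} for collections of signals. The proof in \cite{BDDH} consists in adapting Theorem~2.1 and Propositions~7.4 and~7.5 of \cite{BDDH22}.

These proofs follow the plan of \cite{TBR}. The estimated features are assigned to near and far regions, and the near ones are expanded around the true locations. This produces a far mass and local moments of orders $0$, $1$ and $2$. These four quantities are bounded by means of two certificates, one interpolating signs and the other interpolating derivatives. They are then combined with tail bounds for Gaussian suprema.

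Our argument rests on two known ideas. The first is that the error of a proximal denoiser is at most the distance from the noise to the scaled subdifferential of the penalty; see Oymak and Hassibi \cite{OH}. Subgradients close to the noise are also used in \cite{CRPW}, and the Lasso analysis of \cite{DHL} likewise treats the noise in the span of the active features separately. The second idea, due to Cand\`es and Fernandez-Granda \cite{CFG}, is to interpolate signs with vanishing derivatives and to bound the interpolant by concavity near the nodes. It was developed in \cite{DP} and, with the metric used below, in \cite{PKP}.

Certificates that depend on the noise appear in the study of support recovery \cite{DP,LT}. There they interpolate at the estimated locations, and a large signal-to-noise ratio is required. Ours interpolates at the true locations and depends on $\beta^\star$ only through its signs.

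\subsection{Description of the results}

We prove the theorem of \cite{BDDH} in full, with explicit constants. The key step concerns any $z\in L^2(\lambda_T)$ whose correlations with the features and their first two derivatives are uniformly small. We show that such a $z$ becomes a certificate after a correction of norm at most $\sqrt{2s}$. This is a perturbation that the classical construction tolerates at no extra cost. The theorem follows in a few lines by taking $z=0$, $z=w_T/\kappa$ and $z=2w_T/\kappa$.

The expansion of the estimator, the local moments and the second certificate are thus no longer needed. The probabilistic part reduces to Minkowski's and Markov's inequalities. No result from the papers above is used in the proofs.

\subsection{Roadmap of the paper}

Section~\ref{sec:assumptions} recalls the assumptions and states the theorem. Section~\ref{sec:certificate} deduces it from two lemmas, which are proved in Section~\ref{sec:proofs}.

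\section{Assumptions and prediction bounds}\label{sec:assumptions}

The definitions in this section are those of \cite[Section~3]{BDDH}.

\subsection{Regularity of the features}

Derivatives of the features are taken in $L^2(\lambda_T)$, as they are in the definition of the metric and of the kernel derivatives in \cite{BDDH}.

\begin{hyp}[Regularity]\label{hyp:reg}
The map $\varphi_T:\Theta\to L^2(\lambda_T)$ is of class $\cc^3$ and does not vanish. The function $g_T=\norm{\partial_\theta\phi_T}^2$ is positive.
\end{hyp}

We call $\sqrt{g_T(\theta)}\,\mathrm d\theta$ the \emph{arc length}. The covariant derivatives of a function $f$ on $\Theta$ are its derivatives with respect to arc length: $f^{[0]}=f$ and $f^{[i+1]}=g_T^{-1/2}\partial_\theta f^{[i]}$. We set:
\[
\cK_T^{[i,j]}(\theta,\theta')=\ip{\phi_T^{[i]}(\theta)}{\phi_T^{[j]}(\theta')}
\quad\text{and}\quad \cK_T=\cK_T^{[0,0]}.
\]
Since $\norm{\phi_T}\equiv1$, the pair $\phi_T(\theta),\phi_T^{[1]}(\theta)$ is orthonormal for every $\theta$.

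\subsection{The approximating kernel}

Let $F$ be an even function of class $\cc^6$ on $\R$ with $F(0)=1$ and $g_\infty:=-F''(0)>0$. The following constants are supposed finite:
\[
L_i=g_\infty^{-i/2}\norm{F^{(i)}}_\infty\quad(0\le i\le4)
\qquad\text{and}\qquad L_6=g_\infty^{-3}|F^{(6)}(0)|.
\]
The kernel $\cK_T$ is compared with $F(|\theta-\theta'|/\sigma_T)$, whose covariant derivatives are:
\[
\cK_T^{\mathrm{prox}[i,j]}(\theta,\theta')=\pm\, g_\infty^{-(i+j)/2}F^{(i+j)}(|\theta-\theta'|/\sigma_T).
\]
The sign is $(-1)^j$ when $i+j$ is even, and it plays no role below when $i+j$ is odd. Let $\VT$ be the smallest number that bounds $|\cK_T^{[i,j]}-\cK_T^{\mathrm{prox}[i,j]}|$ on $\Theta_T^2$ for $i,j\le2$, and on the diagonal of $\Theta_T^2$ for $i=j=3$. Let $C_T$ be the smallest number such that $C_T^{-1}\le\sigma_T\sqrt{g_T/g_\infty}\le C_T$ on $\Theta_T$.

For $r>0$, define:
\begin{gather*}
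\varepsilon(r)=1-\sup_{x\ge r}|F(x)|,\qquad \nu(r)=-\sup_{0\le x\le r}F''(x)/g_\infty,\\
H^{(1)}_\infty(r)=\frac12\wedge L_2\wedge L_3\wedge L_4\wedge L_6\wedge\frac{\nu(2r)}{10}\wedge\frac{\varepsilon(r/2)}{10},\\
H^{(2)}_\infty(r)=\frac16\wedge\frac{8\,\varepsilon(r/2)}{10(5+2L_1)}\wedge\frac{8\,\nu(2r)}{9(2L_2+2L_3+4)}.
\end{gather*}
Finally, $\delta(u,s)$ is the infimum of the $\delta>0$ with the following property: whenever $x_1,\dots,x_s\in\R$ have mutual distances larger than $\delta$,
\begin{equation}\label{eq:delta}
\sum_{\ell\ne k}g_\infty^{-i/2}|F^{(i)}(x_k-x_\ell)|\le u\quad\text{for all }1\le k\le s\text{ and }0\le i\le3.
\end{equation}

\subsection{Main assumption}

\begin{hyp}\label{hyp:main}
Let $\eta\in(0,1)$, $0<r<1/\sqrt{2g_\infty L_2}$, and let $\cq\subset\Theta_T$ have $s\ge1$ elements.
\begin{enumerate}[(i)]
\item Assumption~\ref{hyp:reg} holds.
\item The function $F$ is as above, with $\varepsilon(r/2)>0$ and $\nu(2r)>0$.
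\item We have $C_T\le2$, $\VT\le H_\infty^{(1)}(r)$ and $(s-1)\VT\le(1-\eta)H_\infty^{(2)}(r)$.
\item The number $\Sigma=4\max\bigl(rg_\infty^{-1/2},\,2\,\delta(\eta H^{(2)}_\infty(r),s)\bigr)$ is finite, and distinct points of $\cq$ are more than $\sigma_T\Sigma$ apart.
\end{enumerate}
\end{hyp}

From now on we abbreviate:
\[
\varepsilon=\varepsilon(r/2),\qquad \nu=\nu(2r),\qquad H=H_\infty^{(2)}(r),\qquad \Lambda=\sqrt{1+L_4+L_6}.
\]
These positive numbers depend only on $F$ and $r$. Note that $\VT\le(\varepsilon\wedge\nu)/10\le1/10$.

\subsection{Prediction error bound}

The next statement is \cite[Theorem~3.5]{BDDH}, with values for its constants.

\begin{theorem}\label{th:main}
Consider the model \eqref{eq:model} with $1\le s\le K$. Suppose that Assumption~\ref{hyp:noise} holds and that Assumption~\ref{hyp:main} holds for $\cq^\star$. Set:
\[
\cc_0=2\sqrt2,\qquad \cc_1=96\,\Lambda/H,\qquad \cc_2=3+2\sqrt{g_\infty},\qquad \cc_3=4.
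\]
Let $\tau>1$ and $\kappa\ge\cc_1\scale\sqrt{\Delta_T\log\tau}$. Then, with probability larger than
\begin{equation}\label{eq:proba}
1-\cc_2\left(\frac{|\Theta_T|}{\sigma_T\,\tau\sqrt{\log\tau}}\vee\frac1\tau\right),
\end{equation}
every solution of \eqref{eq:lasso} satisfies:
\[
\norm{\hat\beta\Phi_T(\hat\vartheta)-\beta^\star\Phi_T(\vartheta^\star)}\le\cc_0\sqrt s\,\kappa
\quad\text{and}\quad
\bigl|\norm{\hat\beta}_{\ell_1}-\norm{\beta^\star}_{\ell_1}\bigr|\le\cc_3\,\kappa\,s.
\]
\end{theorem}

\begin{remark}[On the separation]
The proof only needs the points of $\cq^\star$ to be more than $2\sigma_T\,\delta(\eta H,s)$ apart. This is at most a quarter of the distance required in Assumption~\ref{hyp:main}~(iv).
\end{remark}

\begin{remark}[On the torus]\label{rem:torus}
The periodic examples of \cite{BDDH} take $\Theta_T=\Theta$. For arcs, the comparison made there between the Riemannian and Euclidean distances presupposes that shortest paths stay in $\Theta_T$, which explains our convention. We use this property only for points less than $r\sigma_T/2$ apart. The theorem therefore also holds for any arc whose complement has length at least $r\sigma_T/2$.
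\end{remark}

\section{A certificate that contains the noise}\label{sec:certificate}

For $z\in L^2(\lambda_T)$, define the seminorm:
\[
N(z)=\max_{0\le i\le2}\ \sup_{\theta\in\Theta_T}|\ip{z}{\phi_T^{[i]}(\theta)}|.
\]
The first lemma turns any $z$ with small seminorm into a certificate. The second bounds the seminorm of the noise.

\begin{lem}[Certificate]\label{lem:certificate}
Suppose that Assumption~\ref{hyp:main} holds for $\cq=\{\theta_1,\dots,\theta_s\}$. Let $v\in\{-1,1\}^s$, and let $z\in L^2(\lambda_T)$ satisfy $N(z)\le H/3$. Then there exists $p\in L^2(\lambda_T)$ with $\norm p\le\sqrt{2s}$ such that:
\[
\ip{z+p}{\phi_T(\theta_k)}=v_k\quad\text{for all }k
\qquad\text{and}\qquad
|\ip{z+p}{\phi_T(\theta)}|\le1\quad\text{for all }\theta\in\Theta_T.
\]
\end{lem}

\begin{lem}[Size of the noise]\label{lem:noise}
Under Assumptions~\ref{hyp:noise} and~\ref{hyp:main}, we have for $\tau\ge\mathrm e$:
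\[
\P\Bigl(N(w_T)>16\,\Lambda\,\scale\sqrt{\Delta_T\log\tau}\Bigr)\le\Bigl(1+\frac{2\sqrt{g_\infty}\,|\Theta_T|}{\sigma_T}\Bigr)\frac1{\tau^2}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $\tau\ge\mathrm e$, since otherwise \eqref{eq:proba} is negative. By Lemma~\ref{lem:noise} and the inequality $\tau\ge1\vee\sqrt{\log\tau}$, the event $\{N(w_T)\le H\kappa/6\}$ has probability larger than \eqref{eq:proba}. We work on this event and set:
\[
U=\hat\beta\Phi_T(\hat\vartheta)-\beta^\star\Phi_T(\vartheta^\star)
\quad\text{and}\quad
D=\norm{\hat\beta}_{\ell_1}-\norm{\beta^\star}_{\ell_1}.
\]
As $s\le K$, the true signal is a competitor in \eqref{eq:lasso}. Comparing the two values of the criterion gives:
\begin{equation}\label{eq:basic}
\tfrac12\norm U^2+\kappa D\le\ip{w_T}{U}.
\end{equation}
Let $N(z)\le H/3$, and apply Lemma~\ref{lem:certificate} to $\cq^\star$ with $v_k=\operatorname{sgn}(\beta_k^\star)$. The scalar product of $z+p$ with $\beta^\star\Phi_T(\vartheta^\star)$ equals $\norm{\beta^\star}_{\ell_1}$. Its scalar product with $\hat\beta\Phi_T(\hat\vartheta)$ is at most $\norm{\hat\beta}_{\ell_1}$. Hence $\ip{z+p}{U}\le D$, and so:
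\begin{equation}\label{eq:key}
\ip zU\le D+\sqrt{2s}\,\norm U.
\end{equation}
We use \eqref{eq:key} three times.
\begin{itemize}
\item With $z=w_T/\kappa$ and \eqref{eq:basic}, we get $\frac12\norm U^2\le\kappa\sqrt{2s}\,\norm U$, that is, $\norm U\le2\sqrt{2s}\,\kappa$.
\item With $z=2w_T/\kappa$ and \eqref{eq:basic}, we get $2D\le D+\sqrt{2s}\,\norm U$.
\item With $z=0$, we get $-D\le\sqrt{2s}\,\norm U$.
\end{itemize}
The first line is the prediction bound. The other two give $|D|\le\sqrt{2s}\,\norm U\le4\kappa s$.
\end{proof}

\section{Technical proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:certificate}}

Let $J_k$ be the set of $\theta\in\Theta_T$ for which $\theta_k$ is a nearest point of $\cq$. These sets cover $\Theta_T$. Throughout the proof, $i\in\{0,1,2\}$ and $j\in\{0,1\}$.

\medskip\noindent\textbf{Step 1: coherence.} We first check that:
\begin{equation}\label{eq:coherence}
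\sum_{\ell\ne k}|\cK_T^{[i,j]}(\theta,\theta_\ell)|\le H\quad\text{for }\theta\in J_k.
\end{equation}
For $\ell\neq k$, the triangle inequality gives $|\theta-\theta_\ell|\ge|\theta_k-\theta_\ell|/2$. So the $s$ points $\theta$ and $(\theta_\ell)_{\ell\ne k}$ are more than $\sigma_T\,\delta(\eta H,s)$ apart. On the torus, lift them to $\R$ within distance $1/2$ of $\theta$; this preserves the distances to $\theta$ and does not decrease the others. Applying \eqref{eq:delta} to these points divided by $\sigma_T$, we see that the sum in \eqref{eq:coherence} is at most $\eta H+(s-1)\VT\le H$.

\medskip\noindent\textbf{Step 2: interpolation.} For $a=(a_{\ell,j})$ in the cube $[-2H,2H]^{2s}$, set:
\[
p=\sum_\ell v_\ell\,\phi_T(\theta_\ell)+\sum_{\ell,j}a_{\ell,j}\,\phi_T^{[j]}(\theta_\ell),
\]
and define the remainder $R_k$ by:
\begin{equation}\label{eq:remainder}
\ip{z+p}{\phi_T(\theta)}=v_k\,\cK_T(\theta,\theta_k)+R_k(\theta).
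\end{equation}
Its derivatives are:
\begin{equation}\label{eq:split}
R_k^{[i]}(\theta)=\sum_j a_{k,j}\,\cK_T^{[i,j]}(\theta,\theta_k)+E_{k,i}(\theta,a),
\end{equation}
where
\[
E_{k,i}(\theta,a)=\ip z{\phi_T^{[i]}(\theta)}+\sum_{\ell\ne k}v_\ell\,\cK_T^{[i,0]}(\theta,\theta_\ell)+\sum_{\ell\ne k}\sum_j a_{\ell,j}\,\cK_T^{[i,j]}(\theta,\theta_\ell).
\]
By \eqref{eq:coherence} and $H\le1/6$, we have:
\begin{equation}\label{eq:E}
|E_{k,i}(\theta,a)|\le H/3+H+4H^2\le2H\quad\text{for }\theta\in J_k.
\end{equation}
Thus the map $a\mapsto(-E_{k,j}(\theta_k,a))_{k,j}$ sends the cube into itself. By \eqref{eq:coherence}, it is a contraction for the $\ell_\infty$-norm, of ratio at most $2H\le 1/3$. Let $a$ be its fixed point. Since $\phi_T(\theta_k)$ and $\phi_T^{[1]}(\theta_k)$ are orthonormal, \eqref{eq:split} gives $R_k^{[j]}(\theta_k)=a_{k,j}+E_{k,j}(\theta_k,a)=0$. By \eqref{eq:remainder}, this means:
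\[
\ip{z+p}{\phi_T(\theta_k)}=v_k\quad\text{and}\quad\ip{z+p}{\phi_T^{[1]}(\theta_k)}=0.
\]
In particular $|\ip p{\phi_T^{[j]}(\theta_k)}|\le1+H/3$. Expanding one factor of $\ip pp$, we obtain:
\[
\norm p^2\le s\,(1+4H)(1+H/3)\le2s.
\]

\medskip\noindent\textbf{Step 3: the bound by $1$.} On $J_k$, we have by \eqref{eq:split} and \eqref{eq:E}:
\[
|R_k^{[i]}|\le2H\bigl(1+|\cK_T^{[i,0]}(\cdot,\theta_k)|+|\cK_T^{[i,1]}(\cdot,\theta_k)|\bigr).
\]
Now $|\cK_T|\le1$ and $|\cK_T^{[i,j]}|\le L_{i+j}+1/10$ on $\Theta_T^2$. So the definition of $H$ yields, on $J_k$:
\begin{equation}\label{eq:R}
|R_k|\le H(5+2L_1)\le\tfrac{8}{10}\,\varepsilon
\quad\text{and}\quad
|R_k^{[2]}|\le H(2L_2+2L_3+4)\le\tfrac89\,\nu.
\end{equation}
Let $\theta\in J_k$. In view of \eqref{eq:remainder}, it is enough to prove that $|\cK_T(\theta,\theta_k)|+|R_k(\theta)|\le1$.

If $|\theta-\theta_k|\ge r\sigma_T/2$, then $|\cK_T(\theta,\theta_k)|\le1-\varepsilon+\VT\le1-\frac9{10}\varepsilon$, and \eqref{eq:R} concludes.

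If $|\theta-\theta_k|<r\sigma_T/2$, consider a shortest path from $\theta_k$ to $\theta$ in $\Theta_T$. It lies in $J_k$ by the triangle inequality, and along it $\cK_T^{[2,0]}(\cdot,\theta_k)\le-\nu+\VT\le-\frac9{10}\nu$. By \eqref{eq:R}, the two functions $\cK_T(\cdot,\theta_k)\pm R_k$ are therefore concave in arc length along this path. Both have value $1$ and derivative $0$ at $\theta_k$. Hence $\cK_T(\theta,\theta_k)+|R_k(\theta)|\le1$. Finally, since $F(x)\ge1-g_\infty L_2x^2/2$ and $g_\infty L_2r^2<1/2$, we have $\cK_T(\theta,\theta_k)\ge1-\frac1{16}-\frac1{10}>0$. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}

Set $W(\theta)=\ip{w_T}{\phi_T(\theta)}$. On $\Theta_T$, the squared norms of $\phi_T^{[0]},\dots,\phi_T^{[3]}$ are at most $1$, $1$, $L_4+\VT$ and $L_6+\VT$. So for $i\le3$, the variable $W^{[i]}(\theta)$ is centered Gaussian with standard deviation at most $b=\Lambda\scale\sqrt{\Delta_T}$. Its $L^q(\P)$-norm is then at most $b\sqrt q$ for every $q\ge2$.

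Since $C_T\le2$, we can cover $\Theta_T$ by at most $1+2\sqrt{g_\infty}\,|\Theta_T|/\sigma_T$ subintervals of arc length at most $1$. Let $I$ be one of them and let $\theta_I\in I$. By integration, $\sup_I|W^{[i]}|\le|W^{[i]}(\theta_I)|+\int_I|W^{[i+1]}|\sqrt{g_T}\,\mathrm d\theta$. Applying this for $i=2,1,0$ in turn gives:
\[
\max_{0\le i\le2}\ \sup_I|W^{[i]}|\le Z_I:=\sum_{i=0}^2|W^{[i]}(\theta_I)|+\int_I|W^{[3]}|\sqrt{g_T}\,\mathrm d\theta.
\]
Minkowski's inequality shows that $\E[Z_I^q]^{1/q}\le4b\sqrt q$. Markov's inequality then gives $\P(Z_I>4\mathrm e\,b\sqrt q)\le\mathrm e^{-q}$. Take $q=2\log\tau$, note that $4\mathrm e\sqrt2<16$, and sum over the intervals. \qed

\end{document}
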